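\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\Ggldim}{Ggldim}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\title{Self-injective dimension and higher coherence at $\aleph_\omega$}
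\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a bound on the injective dimension of the free modules over a commutative ring forces the ring to have finite Gorenstein global dimension, and hence to be $n$-coherent for some $n$. This is the commutative case of the question of Gedrich and Gruenberg on the invariants $\silp$ and $\spli$. The usual Mittag-Leffler argument breaks down for modules with $\aleph_\omega$ generators and relations. Assuming that $\aleph_\omega$ is a strong limit cardinal, we obtain a positive answer for every commutative ring whose finitely generated ideals are $\aleph_\omega$-presented.

The answer follows from a theorem valid over any ring: if the direct sums of copies of a module $X$ have bounded injective dimension, then the character module of $X$ has no high Tor against modules with a free resolution of rank at most $\aleph_\omega$. The question for arbitrary commutative rings remains open.
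\end{abstract}

\maketitle

\section*{Introduction}

In what follows, $R$ is an associative ring with identity, modules are left modules unless a side is named, and $X^+=\Hom_\Z(X,\mathbb{Q}/\Z)$ is the character module of $X$.

Gorenstein homological algebra over non-noetherian rings is usually developed under a finiteness hypothesis. Bravo, Gillespie and P\'erez \cite{BGP} work with \emph{$n$-coherence}, which says that every object of type $\mathrm{FP}_n$ is of type $\mathrm{FP}_\infty$. In one classical situation finiteness does not have to be assumed, because injectivity forces it: a ring whose free modules are injective is quasi-Frobenius. One would like to know whether a bound on the injective dimension of the free modules has a similar effect.

The precise question goes back to Gedrich and Gruenberg \cite{GG}. Let $\silp R$ be the supremum of the injective dimensions of the projective modules, and $\spli R$ the supremum of the projective dimensions of the injective modules. Both are finite exactly when the Gorenstein global dimension $\Ggldim R$ is finite, and the question is whether they are always equal. For noncommutative rings they are not \cite{CD}. For commutative rings $\silp R\le\spli R$ \cite[Corollary 24]{DE}, so what remains is to decide whether $\silp R<\infty$ implies $\spli R<\infty$.

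Jensen proved this for commutative noetherian rings \cite[Corollary 5.9]{Jensen72}. It is also known for $\aleph_0$-noetherian rings \cite{Emm10,ET,DE}, and for rings over which products of flat modules have finite flat dimension; see the survey in the introduction of \cite{ZD}. Dai and Zhang \cite{DZ} reached $\aleph_1$-coherent rings, and $\aleph_m$-coherent rings with $m$ finite are taken up in \cite{Orth}. The mechanism behind the results that bound the size of the syzygies is a Mittag-Leffler property, introduced in this setting by Emmanouil \cite{Emm10}. For a module $M$ with a small enough free resolution, it gives the implication
\begin{equation}\label{eq:ML}
\Ext^{\gg0}_R(M,X^{(J)})=0 \text{ for all sets } J\quad\Longrightarrow\quad \Tor^R_{\gg0}(X^+,M)=0. \tag{$*$}
\end{equation}
This implication is false at $\aleph_\omega$ (Example \ref{ex:barrier}). Closely related failures produce Gorenstein projective modules that are not Gorenstein flat \cite{Zhang}, and $\aleph_\omega$ is the least size of a coherent ring over which Gorenstein and Ding injectivity differ \cite{DH}.

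Our first goal is to show that the conclusion of \eqref{eq:ML} survives at $\aleph_\omega$ when the modules $X^{(J)}$ have bounded injective dimension. Recall that $\aleph_\omega$ is a \emph{strong limit} if $2^{\aleph_m}<\aleph_\omega$ for all $m<\omega$. This holds, for instance, under the generalized continuum hypothesis.

\begin{theoremA}
Assume that $\aleph_\omega$ is a strong limit. Let $R$ be any ring, and let $X$ be a module such that $X^{(J)}$ has injective dimension at most $n$ for every set $J$. If $M$ has a resolution by free modules of rank at most $\aleph_\omega$, then
\[
\Tor^R_q(X^+,M)=0\qquad\text{for all } q\ge n+(n+2)^n .
\]
\end{theoremA}

Our second goal is to apply this to the question above. A ring is \emph{left $\aleph_\omega$-coherent} if its finitely generated left ideals are $\aleph_\omega$-presented. All rings of cardinality at most $\aleph_\omega$ are examples.

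\begin{theoremB}
Assume that $\aleph_\omega$ is a strong limit.
\begin{enumerate}
\item If $R$ is left $\aleph_\omega$-coherent and $\silp R=n<\infty$, then every injective right module has flat dimension less than $n+(n+2)^n$.
\item If $R$ is left and right $\aleph_\omega$-coherent, then
\[
\silp R+\silp R^{\op}=\spli R+\spli R^{\op}.
\]
\item If $R$ is commutative and $\aleph_\omega$-coherent, then $\silp R=\spli R=\Ggldim R$. If this number is a finite $n$, then $R$ is $(n+1)$-coherent.
\end{enumerate}
\end{theoremB}

These results fall short of a full solution in two ways. We do not reach rings beyond the $\aleph_\omega$-coherent ones, and we do not know whether the assumption on cardinal arithmetic can be dropped.

The idea of the proof is as follows. If Theorem A fails, the failure can be detected on each piece of size $\aleph_m$ of a resolution of $M$, by a map into a complex of powers of $X$ of length about $m$. The growth of these lengths is what makes \eqref{eq:ML} fail. The bound on injective dimension lets us shorten all these complexes to $n+1$ terms. We then glue the shortened maps, and remove the $n+1$ terms one at a time. The detection step is a functorial variant of the theorems of Goblot \cite{Goblot} and Mitchell \cite{Mitchell} on derived limits, and we use ghosts, phantoms and skeleta in the manner of Christensen \cite{Christensen}. To our knowledge, the combination of shortening, gluing and removal is new.

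Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:functors} we introduce small functors and embed them in functors whose values have finite injective dimension. Section \ref{sec:skeleta} turns these embeddings into vanishing results on the skeleta of a free resolution. Theorem A is proved in Section \ref{sec:gluing}, and Theorem B in Section \ref{sec:applications}. The combinatorial part of the argument is placed in Appendix \ref{app}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection*{Cardinals}

A set or a cardinal is \emph{small} if it has cardinality less than $\aleph_\omega$. We write (SL) for the assumption that $\aleph_\omega$ is a strong limit. Under (SL), the set of maps between two small sets is small. A module is \emph{$\kappa$-presented} if it has a presentation with at most $\kappa$ generators and relations.

\begin{lemma}\label{lem:coherent}
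Let $\kappa$ be infinite, and suppose that all finitely generated left ideals of $R$ are $\kappa$-presented. Then every finitely presented module has a resolution by free modules of rank at most $\kappa$.
\end{lemma}

\begin{proof}
It is enough to show that $\kappa$-generated submodules of free modules are $\kappa$-presented. A direct limit of at most $\kappa$ modules that are $\kappa$-presented is $\kappa$-presented, so it suffices to treat a finitely generated $N\subseteq R^r$. We use induction on $r$. The image of $N$ in the last coordinate is $\kappa$-presented. Hence $N\cap R^{r-1}$ is $\kappa$-generated, and it is $\kappa$-presented by induction and the same direct limit argument. Therefore so is $N$.
\end{proof}

\subsection*{Injective dimension}

Let $\I_n$ be the class of modules of injective dimension at most $n$. It is closed under products and under cokernels of monomorphisms between its members. In particular, a module with a finite left resolution by members of $\I_n$ belongs to $\I_n$. We say that $X$ has \emph{$\Sigma$-injective dimension at most $n$} if $X^{(J)}\in\I_n$ for every set $J$.

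\subsection*{Cell complexes}

Complexes are graded homologically, and $Y[j]$ is the module $Y$ placed in degree $j$. A \emph{cell complex} is a non-negatively graded complex of free modules with chosen bases, whose elements are its \emph{cells}. Subcomplexes of a cell complex are always spanned by cells. A cell complex is \emph{finite}, or \emph{small}, if its set of cells is. Every finite set of cells lies in a finite subcomplex.

Morphisms in the derived category $\D(R)$ out of a cell complex $A$ are homotopy classes of chain maps. For a module $Y$ we put
\[
H^j(A,Y)=H^j\Hom_R(A,Y)=\Hom_{\D(R)}(A,Y[j]).
\]

\subsection*{Ghosts and phantoms}

A morphism in $\D(R)$ is a \emph{ghost} if it is zero on homology. It is a \emph{phantom} if it vanishes when precomposed with any morphism from a bounded complex of finitely generated free modules. The next lemma is standard; see \cite{Christensen}.

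\begin{lemma}\label{lem:ghost}
\begin{enumerate}
\item If $Z\in\I_n$, then a composite of $n+1$ ghosts induces zero on $\Hom_{\D(R)}(-,Z[j])$ for all $j$.
\item Let $0=A^{-1}\subseteq A^0\subseteq\dots\subseteq A^d=A$ be cell complexes such that each $A^p/A^{p-1}$ is a direct sum of finite complexes. Then a composite of $d+1$ phantoms induces zero on $\Hom_{\D(R)}(A,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Hom_{\D(R)}(-,E[j])=\Hom_R(H_j(-),E)$ for injective $E$. Choose an exact sequence $0\to Z\to E\to Z'\to0$ with $E$ injective. After precomposition with one ghost, a morphism to $Z[j]$ factors through $Z'[j-1]$, and we use induction on $n$. For (2), a morphism out of $A$ followed by one phantom vanishes on $A^0$. So it factors through $A/A^0$, and we use induction on $d$.
\end{proof}

\subsection*{Reduced powers}

Let $\F$ be a filter on a set $S$, possibly improper. For an abelian group $H$, we write $H^S/\F$ for the quotient of $H^S$ by the functions that vanish on some member of $\F$. This is an exact functor of $H$.

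Let $\Gamma_m$ be the set of finite subsets of $\omega_m$. We denote by $\F_m$ the filter on $\Gamma_m$ generated by the sets $\{\gamma:\gamma\supseteq b\}$ with $b\in\Gamma_m$.

\section{Small functors}\label{sec:functors}

All functors in this section are additive functors from abelian groups to abelian groups. If $F$ is such a functor and $X$ is an $R$-module, then $F(X)$ is an $R$-module by functoriality, and natural transformations give $R$-linear maps. If $F$ is exact and $P$ is a bounded complex of finitely generated free modules, then
\begin{equation}\label{eq:commute}
H^j(P,F(X))\cong F(H^j(P,X)),
\end{equation}
naturally in $F$. Indeed, $\Hom_R(P,F(X))\cong F(\Hom_R(P,X))$ by additivity.

The following result does not involve the ring $R$ or the assumption (SL). Its proof is given in Appendix \ref{app}.

\begin{proposition}[detection of reduced powers]\label{prop:detect}
For each $m\ge0$ there are functors $C^0,\dots,C^{m+1},Y_m$ with the following properties.
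\begin{enumerate}
\item $C^j(H)=(H^{(\omega_m)})^{S_j}$ for a set $S_j$ of cardinality at most $\aleph_m$.
\item There is a natural exact sequence
\[
0\to C^0(H)\to\dots\to C^{m+1}(H)\to Y_m(H)\to0 .
\]
\item There is a set $\Theta_m$ of at most $2^{\aleph_m}$ natural transformations $H^{\Gamma_m}/\F_m\to Y_m(H)$ which is jointly injective for every $H$.
\end{enumerate}
\end{proposition}

The cokernel of a monomorphism between exact functors is exact, so $Y_m$ is exact. The resolution in (2) becomes longer with $m$. The next lemma removes this dependence.

\begin{lemma}[shortening]\label{lem:short}
Let $X$ have $\Sigma$-injective dimension at most $n$. Then $Y_m(X)\in\I_n$. Moreover, $Y_m(X)$ is a retract in $\D(R)$ of a complex concentrated in degrees $0,\dots,n$ whose terms are powers of $X^{(\omega_m)}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:detect}, the module $Y=Y_m(X)$ has a finite left resolution $T$ by powers of $X^{(\omega_m)}$. Hence $Y$ and all the syzygies of this resolution lie in $\I_n$. Let $T'$ be the subcomplex of $T$ formed by the terms in degrees at most $n$, and let $K$ be the $(n+1)$-st syzygy. There is a triangle
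\[
K[n]\to T'\to Y\to K[n+1].
\]
Its last map lies in $\Ext^{n+1}_R(Y,K)=0$, so $T'\to Y$ has a section.
\end{proof}

\subsection*{Embedding small functors}

For the rest of this section we assume (SL).

\begin{definition}
An exact functor $F$ is \textbf{small} if there is a free abelian group $L$ of small infinite rank such that $F(L)$ is small, and every element of every $F(H)$ lies in the image of $F(x)\colon F(L)\to F(H)$ for some homomorphism $x\colon L\to H$.
\end{definition}

If $L$ has this property, so does any free group $L'$ of larger small rank, since $|F(L')|\le|F(L)|\cdot|\Hom(L,L')|$. It follows that $F^S$ is small whenever $F$ and $S$ are. An exact quotient of a small functor is clearly small. The identity functor and $H\mapsto H^{(\omega_m)}$ are small. Hence so are the functors $Y_m$, and the functors $H\mapsto H^S/\F$ with $S$ small.

\begin{proposition}[embedding property]\label{prop:embed}
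Every small functor $F$ fits into an exact sequence of small functors $0\to F\to Y_m^S\to F'\to0$, for some $m$ and some small set $S$.
\end{proposition}

\begin{proof}
Let $L$ be as in the definition, with basis $\Lambda$. Let $\mathcal{J}$ be the category whose objects are the elements of $F(L)$, and whose morphisms $\xi\to\xi'$ are the endomorphisms $f$ of $L$ with $F(f)\xi'=\xi$. Its set of morphisms is small.

Every subgroup $K$ of $L$ is a quotient of $L$, and $F$ is exact. So every element of $F(K)\subseteq F(L)$ has the form $F(h)\xi''$, for an endomorphism $h$ of $L$ with image in $K$. Taking $K=\Ker(f-g)$ shows that parallel morphisms $f,g$ of $\mathcal{J}$ can be coequalized. Any two objects map to a common one, because $L\oplus L\cong L$. Thus $\mathcal{J}$ is filtered.

Consider the diagram over $\mathcal{J}$ with value $\Hom(L,H)$ at each object, in which $f$ acts by $x\mapsto xf$. Sending the element $x$ at the object $\xi$ to $F(x)\xi$ defines a natural map
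\begin{equation}\label{eq:colim}
\varinjlim\nolimits_{\mathcal{J}}\Hom(L,H)\longrightarrow F(H).
\end{equation}
It is onto because $F$ is small. It is injective by the previous paragraph, applied to $K=\Ker(x)$.

Choose $m$ and a surjection from $\omega_m$ onto the set of morphisms of $\mathcal{J}$. Each $\gamma\in\Gamma_m$ then names a finite diagram in $\mathcal{J}$. Choose a cocone $(f_{\gamma,\xi}\colon\xi\to\xi_\gamma)$ on it, where $\xi$ runs over the objects of the diagram. For a function $s\colon\Gamma_m\to\Lambda$, put
\[
\varphi_s(F(x)\xi)=\big(xf_{\gamma,\xi}(s(\gamma))\big)_{\gamma}\in H^{\Gamma_m}/\F_m .
\]
For fixed $\xi$ the entries are defined on a member of $\F_m$. The formula is compatible with each morphism of $\mathcal{J}$, since that morphism is named by all $\gamma$ in some member of $\F_m$. By \eqref{eq:colim}, $\varphi_s$ is a well defined natural transformation.

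If $F(x)\xi\neq0$, then all the maps $xf_{\gamma,\xi}$ are nonzero, because they represent the same element. So $\varphi_s(F(x)\xi)\ne0$ for a suitable $s$. Consequently the composites $\theta\varphi_s$, with $\theta\in\Theta_m$, embed $F$ in $Y_m^S$ for the small set $S=\Theta_m\times\Lambda^{\Gamma_m}$. The cokernel $F'$ is an exact quotient of $Y_m^S$, so it is small.
\end{proof}

\begin{corollary}\label{cor:embed}
Let $X$ have $\Sigma$-injective dimension at most $n$, and let $F$ be small. There is an exact sequence of modules $0\to F(X)\to Z\to F'(X)\to0$ with $Z\in\I_n$ and $F'$ small, whose connecting morphism $F'(X)[-1]\to F(X)$ is a phantom.
\end{corollary}

\begin{proof}
Take $Z=Y_m(X)^S$ and apply Lemma \ref{lem:short}. By \eqref{eq:commute}, the map $H^j(P,F(X))\to H^j(P,Z)$ is injective for every $j$ and every bounded complex $P$ of finitely generated free modules. This says that the connecting morphism is a phantom.
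\end{proof}

\section{Skeleta of a free resolution}\label{sec:skeleta}

In this section we assume (SL). We fix a module $X$ of $\Sigma$-injective dimension at most $n$, and a cell complex $Q$ which is a free resolution of a module $M$. No bound on the size of $Q$ is needed yet.

Let $N$ be a direct system over a directed poset. The complex with terms $\bigoplus_{i_0<\dots<i_p}N(i_0)$ and the usual alternating differential is a resolution of $\varinjlim N$; see \cite{Jensen72}. We apply this construction to the finite subcomplexes of $Q$. It gives a double complex whose $p$-th column is
\[
\bigoplus_{P_0\subsetneq\dots\subsetneq P_p}P_0 .
\]
Its total complex $B$ is a cell complex, and the augmentation $B\to Q$ is a quasi-isomorphism.

\begin{definition}
The \textbf{$d$-skeleton} $B^d\subseteq B$ is the total complex of the columns $0,\dots,d$.
\end{definition}

Lemma \ref{lem:ghost}(2) applies to $B^d$. Each finite subcomplex $P\subseteq Q$ is a direct summand of $B^0$, and the augmentation restricts on it to the inclusion of $P$ in $Q$.

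\begin{lemma}\label{lem:skel}
If $Z\in\I_n$ and $j>n$, then the restriction $H^j(B^{d+n+1},Z)\to H^j(B^d,Z)$ is zero for every $d\ge0$.
\end{lemma}

\begin{proof}
We first show that $B/B^d\to B/B^{d+1}$ is a ghost. Filter $B/B^d$ by columns. The $i$-th row of the first page of the spectral sequence is the part $p\ge d+1$ of the above resolution for the system $P\mapsto H_i(P)$. So the second page is concentrated in the column $p=d+1$. Hence every homology class of $B/B^d$ comes from $B^{d+1}/B^d$, and it dies in $B/B^{d+1}$.

Put $d'=d+n+1$. By Lemma \ref{lem:ghost}(1), the map $H^{j+1}(B/B^{d'},Z)\to H^{j+1}(B/B^d,Z)$ is zero. By naturality, the restriction of a class in $H^j(B^{d'},Z)$ is killed by the connecting map $H^j(B^d,Z)\to H^{j+1}(B/B^d,Z)$. That map is injective, because $H^j(B,Z)=\Ext^j_R(M,Z)=0$.
\end{proof}

For $d\ge0$ we write $d^*=d+(d+1)(n+1)$.

\begin{proposition}[vanishing for small functors]\label{prop:smallvanish}
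If $F$ is small and $j>n+d$, then the restriction $H^j(B^{d^*},F(X))\to H^j(B^d,F(X))$ is zero.
\end{proposition}

\begin{proof}
Starting from $F_0=F$, Corollary \ref{cor:embed} gives exact sequences
\[
0\to F_k(X)\to Z_k\to F_{k+1}(X)\to0
\]
with $F_k$ small, $Z_k\in\I_n$ and phantom connecting morphisms. Let $u_0\in H^j(B^{d^*},F(X))$. We construct classes
\[
u_k\in H^{j-k}\big(B^{d^*-k(n+1)},F_k(X)\big),\qquad 1\le k\le d+1 .
\]
Suppose that $u_k$ is given and $k\le d$. Then $j-k>n$. By Lemma \ref{lem:skel}, the restriction of $u_k$ to $B^{d^*-(k+1)(n+1)}$ maps to zero in cohomology with coefficients in $Z_k$. So it is the image of a class $u_{k+1}$ under the connecting morphism.

The class $u_{d+1}$ is defined on $B^d$, and $u_0|_{B^d}$ is its image under a composite of $d+1$ phantoms. This is zero by Lemma \ref{lem:ghost}(2).
\end{proof}

We shall need reduced powers over large sets. For these we obtain vanishing only on small subcomplexes.

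\begin{definition}
A \textbf{layer} is a module isomorphic to $X^S/\F$, where $S$ is any set and $\F$ is a filter with a small base. It is a \textbf{$\mu$-layer} if the base can be chosen of cardinality at most $\mu$.
\end{definition}

\begin{proposition}[vanishing for layers]\label{prop:layervanish}
Let $Y$ be a layer, let $j>n+d$, and let $A\subseteq B^d$ be a small subcomplex. Then the restriction $H^j(B^{d^*},Y)\to H^j(A,Y)$ is zero.
\end{proposition}

\begin{proof}
Write $Y=X^S/\F$, and let $\mathcal{B}$ be a small base of $\F$. Suppose that $u$ is a $j$-cocycle on $B^{d^*}$ such that $u|_A$ is not a coboundary. Let $\mathcal{E}$ be the set of $j$-cells of $A$. For each $e\in\mathcal{E}$, choose a representative $\tilde u(e)\in X^S$ of $u(e)$.

For a function $f\colon\mathcal{E}\to\mathcal{B}$ and an element $s\in S$, consider the system of equations
\begin{equation}\label{eq:system}
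h(\partial e)=\tilde u(e)_s\qquad\text{for all } e\in\mathcal{E}\text{ with } s\in f(e),
\end{equation}
in an unknown homomorphism $h\colon A_{j-1}\to X$. If for some $f$ these systems were solvable for all $s$, the solutions would form a primitive of $u|_A$. So for each $f$ we can choose $s_f\in S$ for which \eqref{eq:system} has no solution. By (SL), the set $S'$ of all the $s_f$ is small. Let $\F'$ be the trace of $\F$ on $S'$.

Apply Proposition \ref{prop:smallvanish} to the small functor $H\mapsto H^{S'}/\F'$. It shows that the image of $u|_A$ under $X^S/\F\to X^{S'}/\F'$ is a coboundary. Lift a primitive to a homomorphism $h'\colon A_{j-1}\to X^{S'}$. For each $e\in\mathcal{E}$, choose $f(e)\in\mathcal{B}$ such that $h'(\partial e)$ and $\tilde u(e)$ agree on $f(e)\cap S'$. Then the $s_f$-th coordinate of $h'$ solves \eqref{eq:system} for $f$ and $s_f$, a contradiction.
\end{proof}

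\section{Countable gluing}\label{sec:gluing}

We keep the assumptions and the notation of Section \ref{sec:skeleta}. From now on we also assume that $Q$ has at most $\aleph_\omega$ cells. Thus, given a finite subcomplex $P$, we can write
\begin{equation}\label{eq:exhaust}
P\subseteq Q_{(0)}\subseteq Q_{(1)}\subseteq\cdots,\qquad Q=\bigcup_{m<\omega}Q_{(m)},
\end{equation}
where the subcomplex $Q_{(m)}$ has at most $\aleph_m$ cells.

\begin{lemma}[gluing]\label{lem:glue}
Let a cell complex $A$ be the union of an increasing sequence of subcomplexes $A_{(m)}$, and let $P\subseteq A_{(0)}$ be finite. Let $u_m\colon A_{(m)}\to W_{(m)}$ be chain maps such that no $u_m|_P$ is null-homotopic, and put
\[
W=\prod_m W_{(m)}\Big/\bigoplus_m W_{(m)} .
\]
Then there is a chain map $u\colon A\to W$ such that $u|_P$ is not null-homotopic. If $\mu$ is small and all terms of all the $W_{(m)}$ are $\mu$-layers, then the terms of $W$ are layers.
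\end{lemma}

\begin{proof}
For a cell $e$, let $u(e)$ be the class of the sequence $(u_m(e))_m$, which is defined for all large $m$. This gives a chain map. A null-homotopy of $u|_P$ would lift to a graded map into the product. As $P$ is finite, the $m$-th coordinate of the lift would be a null-homotopy of $u_m|_P$ for large $m$.

For the last claim, consider modules $X^{S_m}/\mathcal{G}_m$, where each filter $\mathcal{G}_m$ has a base of cardinality at most $\mu$. Their product modulo their sum is $X^S/\mathcal{G}$. Here $S$ is the disjoint union of the $S_m$, and $U\in\mathcal{G}$ if and only if $U\cap S_m\in\mathcal{G}_m$ for all large $m$. This filter has a base of cardinality at most $\max(\mu,2)^{\aleph_0}$, which is small by (SL).
\end{proof}

Put $d_N=(n+2)^N-1$. Then $d_0=0$ and $d_N=d_{N-1}^{\,*}$.

\begin{proposition}[removal of layers]\label{prop:remove}
Let $N\ge0$ and $q\ge n+(n+2)^{N-1}$. Let $W$ be a complex of layers concentrated in the $N$ degrees $q,\dots,q+N-1$. Then every chain map $u\colon B^{d_N}\to W$ is null-homotopic on every finite subcomplex $P\subseteq Q$, regarded as a summand of $B^0$.
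\end{proposition}

\begin{proof}
We use induction on $N$. For $N=0$ we have $W=0$. Let $N\ge1$, and suppose that $u|_P$ is not null-homotopic. Put $d=d_{N-1}$ and $j=q+N-1$, so that $d_N=d^*$ and $j>n+d$. Let $W'\subseteq W$ be the subcomplex of the terms in degrees less than $j$. Then $W/W'=W_j[j]$.

Choose an exhaustion \eqref{eq:exhaust}. Let $A_{(m)}\subseteq B^d$ be the subcomplex indexed by the chains of finite subcomplexes of $Q_{(m)}$. These subcomplexes are small, they contain $P$, and their union is $B^d$.

By Proposition \ref{prop:layervanish}, the composite $A_{(m)}\to W\to W_j[j]$ is null-homotopic. Therefore $u|_{A_{(m)}}$ is homotopic to a chain map $u_m$ with values in $W'$. The map $u_m|_P$ is not null-homotopic, because $u|_P$ is not. Lemma \ref{lem:glue} now gives a chain map
\[
B^{d_{N-1}}\longrightarrow \prod_m W'\Big/\bigoplus_m W'
\]
which is not null-homotopic on $P$. Its target is a complex of layers concentrated in degrees $q,\dots,q+N-2$. This contradicts the induction hypothesis.
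\end{proof}

\begin{theorem}[vanishing on finite subcomplexes]\label{thm:prozero}
Let $q\ge n+(n+2)^n$. Every finite subcomplex $P\subseteq Q$ lies in a finite subcomplex $P'$ such that the restriction $H^q(P',X)\to H^q(P,X)$ is zero.
\end{theorem}

\begin{proof}
The module $X^{(\omega_\omega)}$ also has $\Sigma$-injective dimension at most $n$, and $X$ is a direct summand of it. So we may replace $X$ by this module, and assume that $X^{(\omega_m)}\cong X$ for all $m$.

Suppose that the assertion fails for $P$. For every finite $P'\supseteq P$, choose a $q$-cocycle $c_{P'}$ on $P'$, with values in $X$, whose class in $H^q(P,X)$ is nonzero. Choose an exhaustion \eqref{eq:exhaust}.

Fix $m$ and a surjection from $\omega_m$ onto the set of cells of $Q_{(m)}$. For $\gamma\in\Gamma_m$, let $P_\gamma$ be a finite subcomplex containing $P$ and the cells named by $\gamma$. Each cell of $Q_{(m)}$ lies in $P_\gamma$ for all $\gamma$ in some member of $\F_m$. Hence $e\mapsto(c_{P_\gamma}(e))_\gamma$ is a $q$-cocycle on $Q_{(m)}$ with values in $X^{\Gamma_m}/\F_m$.

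Under \eqref{eq:commute}, its class on $P$ is an element of $H^q(P,X)^{\Gamma_m}/\F_m$ with a representative that is nonzero in every coordinate. By Proposition \ref{prop:detect}(3) and \eqref{eq:commute}, composition with some $\theta\in\Theta_m$ gives a class
\begin{equation}\label{eq:class}
y_m\in H^q(Q_{(m)},Y_m(X))\quad\text{with}\quad y_m|_P\neq0 .
\end{equation}
Compose $y_m$ with the section given by Lemma \ref{lem:short}. We obtain a chain map $u_m\colon Q_{(m)}\to W_{(m)}$ which is not null-homotopic on $P$. Here $W_{(m)}$ is concentrated in degrees $q,\dots,q+n$, and its terms are powers of $X$. In particular they are $1$-layers.

By Lemma \ref{lem:glue}, there is a chain map $u\colon Q\to W$ which is not null-homotopic on $P$, where $W$ is a complex of layers concentrated in degrees $q,\dots,q+n$. The composite $B^{d_{n+1}}\to Q\to W$ contradicts Proposition \ref{prop:remove} with $N=n+1$.
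\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q$ be a resolution of $M$ by free modules of rank at most $\aleph_\omega$. For a finite subcomplex $P$ we have $X^+\otimes_RP\cong\Hom_R(P,X)^+$. Therefore
\[
\Tor_q^R(X^+,M)=\varinjlim_P H_q(X^+\otimes_RP)\cong\varinjlim_P H^q(P,X)^+ .
\]
The last group is zero by Theorem \ref{thm:prozero}.
\end{proof}

\begin{remark}
If $Q$ is small, then $Q=Q_{(m)}$ for some $m$. In that case \eqref{eq:class} already contradicts $Y_m(X)\in\I_n$ for every $q>n$, and (SL) is not needed. The work in Sections \ref{sec:skeleta} and \ref{sec:gluing} is required only at $\aleph_\omega$. The size of $Q$ enters only through the countable exhaustion \eqref{eq:exhaust} by small subcomplexes.
\end{remark}

The next example shows that Theorem A cannot be deduced from the vanishing of $\Ext$ for the single module $M$. It is of the same kind as the examples in \cite{Zhang,DH}, and it does not use (SL).

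\begin{example}\label{ex:barrier}
Let $k=\mathbb{F}_2$, let $A=k[e_\alpha:\alpha<\omega_\omega]/(e_\alpha^2-e_\alpha)$, and let $M=A/(e_\alpha:\alpha<\omega_\omega)$. For a finite $\gamma\subseteq\omega_\omega$, let $k_\gamma$ be the copy of $k$ on which $e_\alpha$ acts by $0$ if $\alpha\in\gamma$ and by $1$ otherwise. Put $X=\bigoplus_\gamma k_\gamma$.

The direct limit of the finite tensor products of the complexes $Ae_\alpha\to A$ is a projective resolution of $M$. Its $j$-th term is $\bigoplus_{|b|=j}Ae_b$, where $e_b=\prod_{\alpha\in b}e_\alpha$. Applying $\Hom_A(-,X^{(J)})$ gives a complex of the type studied in Appendix \ref{app}, on the vertex set $\omega_\omega$. By Lemma \ref{lem:vanish}(1), $\Ext^j_A(M,X^{(J)})=0$ for all $j\ge0$ and all $J$.

On the other hand, $X^+\otimes_AM\ne0$. Indeed, the elements of $\sum_{\alpha\in b}e_\alpha X^+$ vanish in all coordinates $\gamma\supseteq b$, so an element with no zero coordinate survives.

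Now let $R=A[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ acting by zero on $M$ and $X$. Tensoring the resolution above with the periodic resolution of $k$ over $k[\varepsilon]/(\varepsilon^2)$ gives
\[
\Ext^j_R(M,X^{(J)})=0\quad\text{and}\quad\Tor^R_j(X^+,M)\neq0\qquad\text{for all } j\ge0 .
\]
The ring $R$ is commutative of cardinality $\aleph_\omega$.
\end{example}

\section{Gorenstein global dimension and $n$-coherence}\label{sec:applications}

We use the following known facts, valid for every ring $R$.
\begin{itemize}
\item[(a)] $\Ggldim R=\max\{\silp R,\spli R\}$, and $\silp R=\spli R$ if both are finite; see \cite{GG} and \cite[Theorem 4.1]{Emm12}.
\item[(b)] If $\silp R=n<\infty$, every module of finite flat dimension has projective dimension at most $n$. Indeed, a module of finite projective dimension $d$ has nonzero $\Ext^d$ into a free module, so the big finitistic projective dimension is at most $n$. Flat modules then have finite projective dimension by \cite[Proposition 6]{Jensen70}.
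\item[(c)] If $\spli R$ and $\spli R^{\op}$ are finite, then $\silp R=\spli R$ and $\silp R^{\op}=\spli R^{\op}$ \cite[Proposition 23]{DE}.
\item[(d)] For $r\ge1$, a finitely presented module $M$ is of type $\mathrm{FP}_r$ if and only if $\Tor_i^R(R^I,M)=0$ for all sets $I$ and all $1\le i\le r-1$ \cite{BE}.
\end{itemize}

\begin{proof}[Proof of Theorem B]
(1) An injective right module is a direct summand of $X^+$ for some free module $X$. Such an $X$ has $\Sigma$-injective dimension at most $n$. Put $q=n+(n+2)^n$. By Lemma \ref{lem:coherent} and Theorem A, $\Tor^R_q(X^+,M)=0$ for every finitely presented $M$. Since $\Tor$ commutes with direct limits, this holds for every $M$. So $X^+$ has flat dimension less than $q$.

(2) Suppose that $\silp R$ and $\silp R^{\op}$ are finite. By (1), applied on both sides, all injective left and right modules have finite flat dimension. By (b), $\spli R$ and $\spli R^{\op}$ are finite, and (a) gives the equality. If $\spli R$ and $\spli R^{\op}$ are finite, the equality follows from (c). In the remaining case both sums are infinite.

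(3) The equalities follow from (2) and (a). Suppose that the common value is a finite $n$. Every power $R^I$ lies in $\I_n$. It has finite projective dimension because $\spli R$ is finite, and so its projective dimension is at most $n$ by (b). Let $M$ be of type $\mathrm{FP}_{n+1}$. Then $\Tor_i^R(R^I,M)$ vanishes for $1\le i\le n$ by (d), and for $i>n$ by the bound just obtained. By (d) again, $M$ is of type $\mathrm{FP}_\infty$.
\end{proof}

By \cite[Theorem 4.7]{BGP}, the last conclusion says that the category of $R$-modules is $(n+1)$-coherent. So for these rings the finiteness hypothesis of \cite{BGP} is a consequence of the bound on the injective dimension of free modules.

There is also an application in which the size of the ring is unrestricted.

\begin{corollary}[group rings]
Assume \textup{(SL)}. If $k$ is a commutative $\aleph_\omega$-coherent ring, then $\silp kG=\spli kG$ for every group $G$.
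\end{corollary}

\begin{proof}
Zhang and Dai \cite[Theorem 1.1]{ZD} proved that $\silp k=\spli k$ implies $\silp kG=\spli kG$. Apply Theorem B(3).
\end{proof}

\appendix

\section{Proof of the detection property}\label{app}

Here we prove Proposition \ref{prop:detect}. The concentration of cohomology in degree $m+1$ on a set of size $\aleph_m$ is familiar from derived limits \cite{Goblot,Mitchell} and from locally finite groups \cite{DKLT}. The non-vanishing argument follows the pattern of \cite{EF}. We give full proofs because we need arbitrary coefficients and functoriality.

\subsection*{The complexes}

Let $E$ be a set. Suppose that we are given a set $T$ of \emph{indices} and, for each $t\in T$, an abelian group $H_t$ and a finite set $\gamma_t\subseteq E$. For $D\subseteq E$ and $j\ge0$, let $C^j(D)$ be the group of alternating functions $c$ which assign to each $j$-tuple $b$ of distinct elements of $D$ an element
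\[
c(b)\in\bigoplus_{t:\ \gamma_t\cap b=\emptyset}H_t .
\]
The differential is
\[
(\delta c)(\alpha_0,\dots,\alpha_j)=\sum_i(-1)^ic(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_j),
\]
followed by the projection onto the permitted summands. We put $C^{-1}(D)=0$, and write $H^j(D)$ for the cohomology.

For fixed $t$, the $t$-components form the augmented cochain complex of the simplex with vertex set $D\setminus\gamma_t$. The components are linked only by the condition that each $c(b)$ has finite support. Every subset of $T$ defines a direct summand of $C(D)$, and we speak of the corresponding \emph{part} of a cochain. Cochains can be restricted to smaller vertex sets, and extended by zero to larger ones; we write $\tilde c$ for such an extension. Finally, $C(D)$ is a complex of the same type on the set $D$, with $\gamma_t$ replaced by $\gamma_t\cap D$.

\begin{lemma}[coning]\label{lem:cone}
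Let $c\in C^j(E)$ be a cocycle.
\begin{enumerate}
\item If $\alpha\in E$ and $c$ involves no index $t$ with $\alpha\in\gamma_t$, then $c$ is a coboundary.
\item If $D\subsetneq E$ and $c|_D$ involves only indices $t$ with $\gamma_t\subseteq D$, then $c|_D$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j=0$, then $c=(\delta c)(\alpha)=0$. If $j\ge1$, put $h(b)=c(\alpha,b)$, with $h(b)=0$ when $\alpha$ occurs in $b$. The cocycle identity gives $\delta h=c$.

(2) Apply (1) to some $\alpha\notin D$ and to the part of $c$ with $\gamma_t\subseteq D$. Then restrict to $D$.
\end{proof}

In what follows, ``of cardinality $\aleph_{-1}$'' means finite.

\begin{lemma}[vanishing]\label{lem:vanish}
\begin{enumerate}
\item If $j\ge0$ and $|E|\ge\aleph_j$, then $H^j(E)=0$.
\item If $m\ge-1$ and $|E|\le\aleph_m$, then $H^j(E)=0$ for all $j>m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
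Both parts use one observation. Let $c$ be a $j$-cocycle with $j\ge1$, and let $E$ be the union of a continuous well-ordered chain $(D_\xi)$. Suppose that each $c|_{D_\xi}$ is a coboundary and that each $H^{j-1}(D_\xi)$ is zero. Then $c$ is a coboundary.

To see this, we construct compatible primitives $h_\xi$ of $c|_{D_\xi}$, taking unions at limit stages. Given $h_\xi$, let $h'$ be any primitive on $D_{\xi+1}$. Then $h'|_{D_\xi}-h_\xi=\delta g$ for some $g$, and we put $h_{\xi+1}=h'-\delta\tilde g$.

(1) We use induction on $j$. A $0$-cocycle involves finitely many indices, so it vanishes by Lemma \ref{lem:cone}(1). Let $c$ be a $j$-cocycle with $j\ge1$. Call $D\subseteq E$ \emph{closed} if $c|_D$ involves only indices $t$ with $\gamma_t\subseteq D$. Every infinite subset lies in a closed subset of the same cardinality, and unions of chains of closed subsets are closed. So $E$ is the union of a continuous chain of closed subsets $D_\xi$ with $\aleph_{j-1}\le|D_\xi|<|E|$. The observation applies, by Lemma \ref{lem:cone}(2) and the induction hypothesis.

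(2) We use induction on $m$. If $E$ is finite, then $C(E)$ is a direct sum of augmented cochain complexes of simplices, possibly empty ones, and these have no cohomology in positive degrees. If $m\ge0$, write $E$ as the union of a continuous chain of subsets $D_\xi$ of cardinality at most $\aleph_{m-1}$. By induction $H^{j}(D_\xi)=H^{j-1}(D_\xi)=0$, and the observation applies.
\end{proof}

\subsection*{Non-vanishing}

Let $\Gamma$ be the set of finite subsets of $E$, and let $V$ be a nonempty set of \emph{labels}. For an abelian group $H$, take $T=\Gamma\times V$, with $\gamma_{(\gamma,v)}=\gamma$ and all groups $H_t$ equal to $H$. Denote the resulting complexes by $C(D;H)$.

For $x\in H^\Gamma$ and $\theta\in C(D;\Z)$, let $x\theta\in C(D;H)$ be obtained by multiplying the $(\gamma,v)$-components of $\theta$ by $x_\gamma$. The map $\theta\mapsto x\theta$ is a chain map.

\begin{lemma}[non-vanishing]\label{lem:nonvanish}
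Let $m\ge-1$, and let $E$ and $V$ have cardinality $\aleph_m$. Suppose that the support of $x\in H^\Gamma$ is cofinal in $\Gamma$. Then there is a cocycle $\theta\in C^{m+1}(E;\Z)$ such that $x\theta$ is not a coboundary.
\end{lemma}

\begin{proof}
We use induction on $m$. If $E$ is finite, then $x_E\ne0$. The basis vector with index $(E,v)$, for any label $v$, is a $0$-cocycle with the required property.

Let $m\ge0$. Write $E$ as the union of a strictly increasing continuous chain $(D_\xi)_{\xi<\omega_m}$ of sets of cardinality $\aleph_{m-1}$, such that every finite subset of $D_\xi$ lies in some $\gamma\subseteq D_\xi$ with $x_\gamma\neq0$. For $m=0$ we take the $D_\xi$ in the support of $x$. For $m\ge1$ we close under a function witnessing that the support is cofinal. Partition $V$ into nonempty sets $V_\xi$ $(\xi<\omega_m)$ of cardinality $\aleph_{m-1}$, and put $V_{<\xi}=\bigcup_{\eta<\xi}V_\eta$.

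By induction there is a cocycle $\theta_\xi\in C^m(D_\xi;\Z)$ such that $x\theta_\xi$ is not a coboundary, and which involves only indices $(\gamma,v)$ with $\gamma\subseteq D_\xi$ and $v\in V_\xi$. Let $\tilde\theta_\xi$ be its extension by zero to $D_{\xi+1}$. Then $\delta\tilde\theta_\xi$ vanishes on $D_\xi$.

We define compatible cocycles $\theta^{\xi}\in C^{m+1}(D_\xi;\Z)$ with labels in $V_{<\xi}$. Start with $\theta^0=0$, and take unions at limit stages. Given $\theta^\xi$, Lemma \ref{lem:vanish}(2) gives $\theta^\xi=\delta g$ for some $g$ with labels in $V_{<\xi}$. Put
\[
\theta^{\xi+1}=\delta\tilde g+\delta\tilde\theta_\xi .
\]
Let $\theta$ be the union of the $\theta^\xi$. It is a cocycle, and the part of $\theta|_{D_{\xi+1}}$ with labels in $V_\xi$ is $\delta\tilde\theta_\xi$.

Suppose that $x\theta=\delta h$. We claim that there is $\xi$ such that $h|_{D_\xi}$ has all its labels in $V_{<\xi}$. If $m=0$, then $h$ involves finitely many labels, and any large $\xi$ works. If $m\ge1$, each $h|_{D_\eta}$ involves at most $\aleph_{m-1}$ labels. So we can choose $\xi_0<\xi_1<\cdots$ such that $h|_{D_{\xi_i}}$ has its labels in $V_{<\xi_{i+1}}$, and take $\xi=\sup_i\xi_i$.

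Let $h'$ be the part of $h|_{D_{\xi+1}}$ with labels in $V_\xi$. Then $h'|_{D_\xi}=0$ and $\delta h'=\delta(x\tilde\theta_\xi)$. Thus $x\tilde\theta_\xi-h'$ is a cocycle on $D_{\xi+1}$ whose restriction to $D_\xi$ is $x\theta_\xi$. By Lemma \ref{lem:cone}(2), $x\theta_\xi$ is a coboundary. This contradicts the choice of $\theta_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detect}]
Take $E=V=\omega_m$, and put
\[
C^j(H)=C^j(E;H),\qquad Y_m(H)=C^{m+1}(H)/\delta C^m(H).
\]
For each $j$-element subset $b$ of $E$ there are $\aleph_m$ indices $(\gamma,v)$ with $\gamma\cap b=\emptyset$. This gives (1). Part (2) is Lemma \ref{lem:vanish}(1).

For (3), let $\theta\in C^{m+1}(E;\Z)$ be a cocycle. There are at most $2^{\aleph_m}$ of these. The map $x\mapsto x\theta$ induces a natural transformation $H^{\Gamma_m}\to Y_m(H)$.

Suppose that $x_\gamma=0$ for all $\gamma\supseteq b$. Then $x=\sum_{\alpha\in b}x^\alpha$, where $x^\alpha_\gamma=0$ whenever $\alpha\in\gamma$. Each $x^\alpha\theta$ is a coboundary by Lemma \ref{lem:cone}(1). So the transformation factors through $H^{\Gamma_m}/\F_m$.

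Finally, $x$ is nonzero in $H^{\Gamma_m}/\F_m$ exactly when its support is cofinal. By Lemma \ref{lem:nonvanish}, these transformations are jointly injective.
\end{proof}

\end{document}
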